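\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\sqrt{-1}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\spinc}{$Spin^c$}

\begin{document}
\title[Compactness for the basic Seiberg--Witten equations]{A short proof of compactness for the Seiberg--Witten equations on taut Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Kordyukov, Lejmi and Weber for the basic Seiberg--Witten equations on a taut Riemannian foliation of codimension $4$. It uses neither basic Hodge theory nor the theory of transversally elliptic operators. The gauge is fixed by the ordinary Hodge theory of the ambient manifold, and everything else takes place on a four-dimensional ball.
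\end{abstract}

\maketitle

\section{Introduction}

The Seiberg--Witten equations~\cite{Wit} owe much of their success on $4$-manifolds to the compactness of their moduli space. They can also be written in the directions transverse to a Riemannian foliation $\scrF$ of codimension $4$ on a closed manifold $M$. Kordyukov, Lejmi and Weber~\cite[Theorem 21]{KLW} proved that the moduli space remains compact in the $C^\infty$-topology if $\scrF$ is taut and $H^1(\scrF)\cap H^1(M,\mathbb Z)$ is a lattice in the basic cohomology group $H^1(\scrF)$. For other work on the foliated equations see Renner~\cite{Ren} and Lin~\cite{Lin1,Lin2}.

The proof in~\cite{KLW} rests on a transverse copy of elliptic theory, including the basic Hodge decomposition~\cite{Kac,Kam-Ton}. It bounds the first derivatives of the spinor and of the curvature in $L^2$, and then passes through several borderline Sobolev multiplications. On a $4$-manifold, these last steps can be avoided by working in $L^p$ with $p>4$, as Kronheimer and Mrowka do~\cite{Kro-Mro}. A direct transcription of their argument, however, still needs the Green operator of the basic Laplacian and a global estimate for a transversally elliptic operator modulo its kernel. These do not follow by patching, because basic partitions of unity are not available.

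In this article we prove the same theorem, for an arbitrary bundle-like metric, without the transverse theory. We choose an auxiliary metric with minimal leaves and treat a basic $1$-form as an ordinary $1$-form on $M$. Two observations then suffice. First, the transformation which puts the form in the ordinary Coulomb gauge is automatically basic, by a one-line energy estimate for the heat equation. Second, its ordinary harmonic part is close to a basic harmonic form, by linear algebra in $H^1(M,\mathbb R)$. This gives an $L^2$-bound on the connection, and no other global estimate on it is required.

The two remaining steps, the maximum principle and the $L^p$-bootstrap, are those of~\cite{Kro-Mro}, carried out on a ball. The fact that the heat flow preserves basic functions is also known: it belongs to the theory of the basic heat kernel~\cite{NRT,Par-Ric}, and Mason~\cite[Lemma 5.2]{Mas} obtains it from stochastic flows. We prove it directly by differentiating along the leaves, a familiar device for parabolic equations (compare~\cite{LMR}). The agreement of the basic and ordinary Laplacians on functions was used by Lin~\cite[Section 3]{Lin2} to import elliptic estimates on cylinders. Our contribution is the gauge fixing argument of Proposition~\ref{gauge}, and the resulting reduction of the theorem to textbook analysis.

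Section~\ref{Sec_2} introduces the auxiliary metric. In Section~\ref{Sec_3} we list the classical results that we quote and show that the Green operator of $M$ preserves basic functions. Section~\ref{Sec_4} recalls the equations, and Section~\ref{Sec_5} contains the proof of compactness (Theorem~\ref{main}).

\section{Transverse structures}\label{Sec_2}

Throughout, $M$ is a closed oriented manifold and $\scrF$ is a Riemannian foliation of codimension $4$ with oriented normal bundle $Q=TM/T\scrF$. We fix a bundle-like metric $g$ and denote by $g_Q$ the induced metric on $Q$. Treating the components separately, we may take $M$ to be connected. We assume that $\scrF$ is \textit{taut}: the leaves are minimal for some bundle-like metric, which need not be $g$.

We use foliated charts $U\times V$ with coordinates $(x,y)$, where the plaques are the sets $U\times\{y\}$ and $V\subset\mathbb R^4$ is a ball. Each chart is taken relatively compact in a larger one. The metric $g_Q$ makes $V$ an oriented Riemannian $4$-manifold, with codifferential $\delta_V$ and Laplacian $\Delta_V$. A function or a form is \textit{basic} if in each chart it is pulled back by the projection $\pi:U\times V\to V$. The Hodge star of $V$ defines an operator $\bar\ast$ on basic forms. For a basic $1$-form $\alpha$, we write $d^\pm\alpha=\frac12(1\pm\bar\ast)d\alpha$. The group $H^1(\scrF)$ is the subspace of $H^1(M,\mathbb R)$ formed by the classes of closed basic $1$-forms.

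\begin{lem}\label{minimal}
There is a bundle-like metric $g_0$ inducing $g_Q$ whose codifferential $\delta$ satisfies
\begin{equation}\label{codiff}
\delta(\pi^*\beta)=\pi^*(\delta_V\beta)
\end{equation}
for every foliated chart and every $1$-form $\beta$ on $V$. In the $L^2$-norm of $g_0$, every basic $1$-form $\alpha$ on $M$ satisfies
\begin{equation}\label{stokes}
\|d\alpha\|^2=2\|d^+\alpha\|^2.
\end{equation}
\end{lem}

\begin{proof}
Take a metric with minimal leaves. Let $N$ be the orthogonal complement of $T\scrF$ and $\{\xi_j\}$ a local orthonormal frame of $T\scrF$. The mean curvature form is given by $\kappa(Y)=\sum_j\langle[Y,\xi_j],\xi_j\rangle$ for $Y\in\Gamma(N)$, so it does not involve the metric on $N$. Replacing that metric by $g_Q$, we get a bundle-like metric $g_0$ with $\kappa=0$.

Let $D$ be the Levi-Civita connection of $g_0$. Since $\pi$ is a Riemannian submersion, the trace of $-D\pi^*\beta$ over $N$ is $\pi^*\delta_V\beta$. Its trace over $T\scrF$ is $\pi^*\beta(\sum_jD_{\xi_j}\xi_j)=0$. This proves~\eqref{codiff}. In particular,
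\[
\delta\,\bar\ast(\alpha\wedge d\alpha)=\bar\ast(d\alpha\wedge d\alpha)=|d^+\alpha|^2-|d^-\alpha|^2,
\]
and integration over $M$ gives~\eqref{stokes}.
\end{proof}

From now on $\delta$, the Laplacian $\Delta=\delta d$ on functions, harmonic forms and the $L^2$-norm $\|\cdot\|$ are the \textit{ordinary} ones of $(M,g_0)$. By~\eqref{codiff}, $\Delta$ takes locally defined basic functions to basic functions.

\section{Classical elliptic theory and basic functions}\label{Sec_3}

We quote three standard results, none of which involves a foliation.

\smallskip
\noindent(H) \textit{Hodge theory on $M$}~\cite[Chapters 5 and 6]{Tay1}. On functions of mean zero, $\Delta$ has a bounded inverse $G:W^{1,2}\to W^{3,2}$. For smooth $\phi$ of mean zero, $G\phi=\int_0^\infty e^{-t\Delta}\phi\,dt$, with convergence in $C^\infty$. The space $\mathcal H$ of harmonic $1$-forms is finite-dimensional and isomorphic to $H^1(M,\mathbb R)$. A coclosed $1$-form $\beta\in W^{1,2}$ with harmonic part $h$ satisfies $\|\beta-h\|\leqslant C\|d\beta\|$.

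\smallskip
\noindent(E) \textit{Interior regularity}~\cite[Chapter XI]{Tay2}. Let $P$ be a first order elliptic system with smooth coefficients near the closure of a ball $V\subset\mathbb R^4$. Let $V'\Subset V$ and $j\geqslant0$. If $v\in L^2(V)$ and $Pv\in W^{j,5}(V)$, then $v\in W^{j+1,5}(V')$ and
\[
\|v\|_{W^{j+1,5}(V')}\leqslant C\left(\|Pv\|_{W^{j,5}(V)}+\|v\|_{L^2(V)}\right).
\]

\smallskip
\noindent(S) \textit{Sobolev's inequalities}~\cite[Theorems 4.12 and 4.39]{Ada-Fou}. On a ball in $\mathbb R^4$ there are continuous inclusions $W^{2,2}\subset L^{10}$ and $W^{j,5}\subset C^{j-1}$ for $j\geqslant1$. The spaces $W^{3,2}$ and $W^{j,5}$, $j\geqslant 1$, are Banach algebras.

\smallskip
The following lemma takes the place of basic Hodge theory.

\begin{lem}\label{green}
If $\alpha$ is a smooth basic $1$-form, then the function $G\delta\alpha$ is basic.
\end{lem}

\begin{proof}
The function $\delta\alpha$ has mean zero and is basic by~\eqref{codiff}. By (H), it is enough to show that $v=e^{-t\Delta}\delta\alpha$ is basic for all $t\geqslant0$.

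Choose vector fields $X_1,\dots,X_n$ tangent to the leaves and spanning $T\scrF$ at every point. The commutator $[X_i,\Delta]$ has order at most $2$ and annihilates all local basic functions. Hence, in a foliated chart, each of its terms contains a derivative $\partial/\partial x_k$. Expressing these derivatives through the $X_j$ and using a partition of unity on $M$, we can write $[X_i,\Delta]=\sum_jB_{ij}X_j$ with operators $B_{ij}$ of order at most $1$. Thus $w=(X_1v,\dots,X_nv)$ solves $\partial_tw+\Delta w+Bw=0$, and
\[
\frac12\frac{d}{dt}\|w\|^2\leqslant-\|dw\|^2+C\|w\|\left(\|dw\|+\|w\|\right)\leqslant C'\|w\|^2.
\]
Since $w=0$ at $t=0$, it vanishes for all $t$.
\end{proof}

Let $\mathcal H_B\subset\mathcal H$ consist of the harmonic forms which vanish on $T\scrF$. Being closed, they are basic. Conversely, the harmonic representative $\alpha-dG\delta\alpha$ of a closed basic $1$-form $\alpha$ is basic by Lemma~\ref{green}. So the isomorphism $\mathcal H\cong H^1(M,\mathbb R)$ identifies
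\begin{equation}\label{lattice}
\mathcal H_B\cong H^1(\scrF),\qquad \Lambda\cong H^1(\scrF)\cap H^1(M,\mathbb Z),
\end{equation}
where $\Lambda$ is the group of forms in $\mathcal H_B$ with integer periods.

\section{Basic Seiberg--Witten equations}\label{Sec_4}

We follow the conventions of~\cite{KLW}. Fix a transverse \spinc-structure $\rho$, with foliated spinor bundle $\mathcal W=\mathcal W^+\oplus\mathcal W^-$, Clifford multiplication $\bullet$ and determinant line bundle $L$. In a foliated chart these are pulled back from a \spinc-structure on $V$. Basic spinors and basic connections are those which are locally pulled back from $V$.

Fix a smooth basic Hermitian connection $A_0$ on $L$, and write any other as $A=A_0+\e\,\alpha$ with $\alpha$ a real basic $1$-form. It induces a connection $\nabla^A$ on $\mathcal W$ and an operator $\mathcal D^A=\mathcal D^{A_0}+\frac{\e}{2}\alpha\,\bullet$ on basic spinors. In a chart, $\mathcal D^A$ is the usual Dirac operator of $V$. The basic Dirac operator is $\mathcal D^A-\frac12\tau_B\bullet$, where $\tau_B$ is the basic component~\cite{Alv} of the mean curvature vector of the original metric $g$. For us $\tau_B$ could be any smooth basic section of $Q$.

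Given a smooth basic self-dual $2$-form $\mu$, the \textit{perturbed basic Seiberg--Witten equations} for $A$ and a basic section $\psi$ of $\mathcal W^+$ read
\begin{equation}\label{SW}
\mathcal D^A\psi=\tfrac12\tau_B\bullet\psi,\qquad F_A^+=\sigma(\psi)+\e\,\mu.
\end{equation}
Here $\sigma(\psi)$ is the imaginary self-dual form acting on $\mathcal W^+$ as $\psi\otimes\psi^*-\frac12|\psi|^2$.

Let $W^{k,2}_B$ be the closure of the smooth basic sections of a bundle in $W^{k,2}(M)$. In a chart, its elements are $W^{k,2}$-functions of $y$ alone. By a \textit{solution} we mean a pair $(A,\psi)$ satisfying~\eqref{SW} with $\alpha,\psi\in W^{2,2}_B$. The gauge group $\mathcal G_B$ of circle-valued functions $u\in W^{3,2}_B$ acts on solutions by
\[
(A,\psi)\longmapsto(A-2u^{-1}du,\,u\psi),
\]
and the quotient is the \textit{moduli space} $\mathcal M_{\rho,\mu}$. We shall see that every orbit contains a smooth solution. A gauge transformation between two smooth solutions is smooth, because $2du=u(A-A')$. The \textit{$C^\infty$-topology} of $\mathcal M_{\rho,\mu}$ is the quotient topology coming from the smooth solutions.

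\section{Compactness of the moduli space}\label{Sec_5}

Constants in this section may depend on the data fixed above, but not on $(A,\psi)$.

\subsection{Pointwise estimate of $\psi$}

We need only the classical Lichnerowicz formula on $V$ (see~\cite[Chapter 5]{Mor}). For positive spinors it reads
\[
(\mathcal D^A)^2\psi=(\nabla^A)^*\nabla^A\psi+\tfrac14s\,\psi+\tfrac12F_A^+\bullet\psi,
\]
where $s$ is the scalar curvature of $V$, that is, the transverse scalar curvature of $\scrF$.

\begin{lem}\label{pointwise}
There is a constant $C_1$ such that $|\psi|\leqslant C_1$ for every smooth solution.
\end{lem}

\begin{proof}
Work on $V$, in a chart around a point where $|\psi|$ attains its maximum over $M$. Applying $\mathcal D^A$ to the first equation in~\eqref{SW} gives $|(\mathcal D^A)^2\psi|\leqslant C(|\psi|+|\nabla^A\psi|)$. By the second equation and $(\sigma(\psi)\bullet\psi,\psi)=\frac12|\psi|^4$, we have at the maximum
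\begin{align*}
0\leqslant\tfrac12\Delta_V|\psi|^2&=\mathrm{Re}\left((\nabla^A)^*\nabla^A\psi,\psi\right)-|\nabla^A\psi|^2\\
&\leqslant C'|\psi|^2+C|\psi||\nabla^A\psi|-|\nabla^A\psi|^2-\tfrac14|\psi|^4\\
&\leqslant\left(C'+\tfrac14C^2\right)|\psi|^2-\tfrac14|\psi|^4.\qedhere
\end{align*}
\end{proof}

\subsection{Gauge fixing on the ambient manifold}

This is the only step in which tautness and the lattice condition play a role.

\begin{prop}\label{gauge}
Assume that $H^1(\scrF)\cap H^1(M,\mathbb Z)$ is a lattice in $H^1(\scrF)$. There is a constant $C_0$ such that every basic connection of class $W^{2,2}_B$ is $\mathcal G_B$-equivalent to a connection $A_0+\e\,\alpha$ with
\begin{equation}\label{slice}
\delta\alpha=0,\qquad\|\alpha\|\leqslant C_0\left(1+\|d^+\alpha\|\right).
\end{equation}
\end{prop}

\begin{proof}
Start with $A_0+\e\,\alpha_0$ and put $f=G\delta\alpha_0$. By Lemma~\ref{green} and the continuity of $G\delta:W^{2,2}\to W^{3,2}$, we have $f\in W^{3,2}_B$. The form $\alpha_0-df$ is basic and coclosed, so (H) gives
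\[
\alpha_0-df=h+r,\qquad h\in\mathcal H,\qquad\|r\|\leqslant C\|d\alpha_0\|.
\]
We do not claim that $h$ and $r$ are basic. Their sum is, however, so $h|_{T\scrF}=-r|_{T\scrF}$. Restriction to $T\scrF$ is a linear map on the finite-dimensional space $\mathcal H$, with kernel $\mathcal H_B$. Therefore
\[
\mathrm{dist}(h,\mathcal H_B)\leqslant C\left\|h|_{T\scrF}\right\|\leqslant C\|r\|.
\]
By~\eqref{lattice} and the hypothesis, every point of $\mathcal H_B$ lies within a fixed distance of $4\pi\Lambda$. So we can choose $\lambda\in\Lambda$ such that $\alpha=h+r-4\pi\lambda$ satisfies $\|\alpha\|\leqslant C(1+\|d\alpha_0\|)$. This form is coclosed and $d\alpha=d\alpha_0$. Identity~\eqref{stokes} extends to $W^{2,2}_B$ by continuity, and~\eqref{slice} follows.

Finally, fix $p_0\in M$ and set
\[
u(p)=\exp\left(\frac{\e}{2}f(p)+2\pi\e\int_{p_0}^p\lambda\right).
\]
This is well defined because $\lambda$ has integer periods. It belongs to $\mathcal G_B$ because $\lambda$ is smooth and basic and $W^{3,2}_B$ is a Banach algebra, by (S) in each chart. Since $2u^{-1}du=\e\,(df+4\pi\lambda)$, it takes $\alpha_0$ to $\alpha$.
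\end{proof}

\subsection{Local bootstrapping}

One lemma gives both the smoothness of solutions and the uniform bounds.

\begin{lem}\label{bootstrap}
Every solution with $\delta\alpha=0$ is smooth. For each $k$, its $C^k$-norm is bounded in terms of an upper bound for $\|\alpha\|+\|\psi\|_{L^{10}}$.
\end{lem}

\begin{proof}
The norm $\|\psi\|_{L^{10}}$ is finite, by (S) in each chart. In a chart $U\times V$, the bounds on $M$ give the same kind of bounds on $V$, by Fubini's theorem. By~\eqref{codiff}, we have on $V$ the two elliptic systems
\begin{align*}
(\delta_V\oplus d^+)\alpha&=\left(0,\ \mu+\e\,F_{A_0}^+-\e\,\sigma(\psi)\right),\\
\mathcal D^{A_0}\psi&=\tfrac12\left(\tau_B-\e\,\alpha\right)\bullet\psi.
\end{align*}
We apply (E) repeatedly, on a decreasing sequence of balls which all contain a fixed concentric ball $V'$. The first right-hand side is bounded in $L^5$, so $\alpha$ is bounded in $W^{1,5}\subset C^0$. The second right-hand side is then bounded in $L^5$, so $\psi$ is bounded in $W^{1,5}$. If $\alpha$ and $\psi$ are bounded in the algebra $W^{j,5}$, $j\geqslant1$, then so are both right-hand sides, and hence $\alpha$ and $\psi$ are bounded in $W^{j+1,5}$. By induction and (S), they are smooth and bounded in every $C^k(V')$. Finitely many sets $U\times V'$ cover $M$.
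\end{proof}

\subsection{Compactness}

We can now recover the theorem of Kordyukov, Lejmi and Weber.

\begin{thm}\label{main}
Let $\scrF$ be a taut Riemannian foliation of codimension $4$ on a closed oriented manifold $M$, for which $H^1(\scrF)\cap H^1(M,\mathbb Z)$ is a lattice in $H^1(\scrF)$. Fix any bundle-like metric, any transverse \spinc-structure $\rho$ and any perturbation $\mu$. Then some $C^\infty$-compact set of smooth solutions of~\eqref{SW} meets every gauge orbit of solutions. In particular, $\mathcal M_{\rho,\mu}$ is compact and sequentially compact in the $C^\infty$-topology.
\end{thm}

\begin{proof}
Let $\mathcal S$ be the set of solutions satisfying~\eqref{slice}. It meets every orbit by Proposition~\ref{gauge}, and its elements are smooth by Lemma~\ref{bootstrap}. On $\mathcal S$, Lemma~\ref{pointwise} bounds $|\psi|$. The curvature equation then bounds $|d^+\alpha|$, and~\eqref{slice} bounds $\|\alpha\|$. By Lemma~\ref{bootstrap} again, $\mathcal S$ is bounded in every $C^k$. Its defining conditions are preserved by $C^\infty$-limits, so it is compact by the Arzel\`a--Ascoli theorem. The space $\mathcal M_{\rho,\mu}$ is a continuous image of the compact metrizable space $\mathcal S$.
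\end{proof}

\begin{rem}
The lattice condition cannot be removed. If it fails, there is a non-zero $h\in\mathcal H_B$ orthogonal to $\Lambda$. A smooth basic gauge transformation changes the harmonic part of $\alpha$ by an element of $4\pi\Lambda$, so the $L^2$-product $\langle\alpha,h\rangle$ is a continuous function on $\mathcal M_{\rho,\mu}$. For $\e\,\mu=F_{A_0}^+$, this function is unbounded along the solutions $(A_0+\e\,th,0)$, $t\in\mathbb R$.
\end{rem}

\end{document}
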